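\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\eps{\varepsilon}
\newcommand{\Mbar}[1]{\overline{M}_{0,#1}(\R)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ori}{\operatorname{or}}

\begin{document}
\title{Real moduli spaces of curves and realization of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaifullin has constructed manifolds whose finite covers realize a multiple of
every homology class of their dimension, and has asked which other manifolds do
so. We prove that the real moduli space $\Mbar{n}$ of stable genus zero curves
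has this property for every $n\ge5$, and so does its analogue for every
irreducible finite Coxeter group of rank at least three. In particular the
simplicial volume of $\Mbar{n}$ is positive. We give an explicit lower bound,
sharp for $n=5$, and show that the logarithm of the simplicial volume has order
$n\log n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Real moduli spaces}

The real locus $\Mbar{n}$ of the moduli space of stable genus zero curves with
$n$ marked points is a closed manifold of dimension $n-3$. It is tiled by
$(n-1)!/2$ associahedra \cite{Ka,De}, it is aspherical \cite{DJS1}, and its
fundamental group is the \emph{pure cactus group} \cite{DJS2,HK}. Its rational
cohomology was computed by Etingof, Henriques, Kamnitzer, and Rains in
\cite{EHKR}.

These manifolds belong to a larger family. Throughout the paper $(W,S)$ is an
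irreducible finite Coxeter system of rank $d+1\ge3$, with reflection
representation $V$. Blow up the real projective space $\mathbb P(V)$ along the
fixed loci of the proper irreducible parabolic subgroups, in order of increasing
dimension. The result is a closed $d$-manifold $M_W$, the real \emph{minimal
wonderful model} of De Concini and Procesi \cite{DP}. By Kapranov \cite{Ka}, the
symmetric group $W=S_{n-1}$ gives $M_W=\Mbar{n}$.

\subsection{A theorem of Gaifullin}

Thom proved that every integral homology class has a nonzero multiple which is
the image of the fundamental class of a manifold. Gaifullin \cite{Ga1,Ga2}
discovered that the finite covers of a single manifold are enough for this.

A closed connected $d$-manifold $M$ is a \emph{URC-manifold} (for ``universal
realization of cycles'') if for every space $Y$ and every $z\in H_d(Y;\Z)$ there
are an oriented finite cover $N$ of $M$, possibly disconnected, and a map
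$f\colon N\to Y$ such that $f_*[N]=mz$ for some integer $m\neq0$. In particular,
every closed oriented $d$-manifold then receives a map of nonzero degree from a
finite cover of $M$. So these covers form a maximal class for the domination
relation, in the sense of Carlson and Toledo \cite{CT}.

The first URC-manifolds were glued from permutohedra. Gaifullin raised the
problem of deciding which other manifolds have the property, see
\cite[Section 1]{Ga3}. The result closest to ours is the following.

\begin{thm}[\cite{Ga3}]\label{thm:Gaifullin}
Every small cover of the graph-associahedron of a connected graph is a
URC-manifold.
\end{thm}

The manifold $M_W$ is also tiled by graph-associahedra \cite{CD}. However, the
tiles of a small cover are glued by reflections, while those of $M_W$ are glued
with a twist. Davis, Januszkiewicz, and Scott \cite{DJS2} showed that such
twists can be undone for the permutohedral tilings which come from blow-ups, but
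that the associahedral tilings are in general not isomorphic to one another.
Thus Theorem \ref{thm:Gaifullin} does not apply to $M_W$.

\subsection{Simplicial volume}

For $z\in H_d(Y;\R)$ let $\|z\|$ be the infimum of $\sum|a_i|$ over the singular
cycles $\sum a_i\tau_i$ representing $z$. Gromov's \emph{simplicial volume}
$\|M\|$ of a closed oriented manifold is the norm of its fundamental class
\cite{Gr}. For nonorientable $M$ one takes half the value for the orientation
cover. Simplicial volume is multiplicative in finite covers, and maps do not
increase the norm of a class. Hence URC-manifolds of dimension at least two have
positive simplicial volume.

Ji \cite{Ji} showed that the complex Deligne--Mumford compactifications have
simplicial volume zero. For the real locus in genus zero the known picture is as
follows.
\begin{itemize}
\item $\Mbar{5}$ is a surface of Euler characteristic $-3$, so
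$\|\Mbar{5}\|=6$.
\item $\Mbar{6}$ has a hyperbolic piece \cite{KNY}. Hence its simplicial volume
is positive, and it is a URC-manifold by a theorem of Sun \cite{Su}.
\item For odd $n$ the Euler characteristic is nonzero \cite{De}. Positivity of
$\|\Mbar{n}\|$ is then an instance of Gromov's question whether an aspherical
manifold with $\chi\ne0$ has positive simplicial volume, see \cite{LMR}. For
even $n$ the Euler characteristic vanishes and predicts nothing.
\end{itemize}
To our knowledge, neither the URC property nor positivity of the simplicial
volume has been established for the whole family.

\subsection{The main results}

We settle both questions, in all finite Coxeter types.

\begin{thm}\label{thm:urc}
The manifold $M_W$ is a URC-manifold. In particular, $\Mbar{n}$ is a
URC-manifold for every $n\ge5$.
\end{thm}

\begin{cor}\label{cor:positive}
The simplicial volume, the minimal volume, and the minimal volume entropy of
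$M_W$ are positive.
\end{cor}

The last two assertions follow from the first by Gromov's inequalities
\cite{Gr}. The maps which we construct send every tile onto a simplex with
positive sign. Since nothing cancels, they also give estimates.

\begin{thm}\label{thm:explicit}
Suppose that the Coxeter diagram of $W$ is a path, and let $a+b=d+1$ with
$a,b\ge1$. Then $\|M_W\|\ge |W|/(2\,a!\,b!)$. In particular, for $n\ge5$,
$$\|\Mbar{n}\|\ \ge\ \frac{n-1}{2}\binom{n-2}{\lfloor (n-2)/2\rfloor}.$$
\end{thm}

For $n=5$ this is an equality. For large $n$ the growth is faster than
exponential.

\begin{thm}\label{thm:growth}
There is a constant $c>0$ such that for all $n\ge5$
$$\left(\frac{c\,n}{\log n}\right)^{n/2}\ \le\ \|\Mbar{n}\|\ \le\ n^{2n}.$$
\end{thm}

The plan of collapsing tiles onto the simplices of a colored cycle is due to
Gaifullin \cite{Ga1,Ga3}. The new step is Theorem \ref{thm:labeling}, which
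assigns simplices to the tiles of the twisted tiling periodically and with the
correct signs. Its proof uses Mostovoy's right-angled Coxeter group \cite{Mo}
and the canonical completion of Haglund and Wise \cite{HW}.

\begin{rmk}
We do not characterize URC-manifolds in general, nor do we answer Gromov's
question beyond this family. We also do not know whether
$\log\|\Mbar{n}\|/(n\log n)$ converges.
\end{rmk}

\section{Background}

\subsection{Cactus groups and tilings}\label{sec:tilings}

Let $\Gamma$ be the Coxeter diagram, viewed as an unlabeled graph on $S$. Let
$\B$ be the set of nonempty proper subsets of $S$ which are connected in
$\Gamma$. For $I\in\B$ let $V_I$ be the span of the simple roots indexed by $I$,
and let $w_I$ be the longest element of the parabolic subgroup $W_I$.

Write $I\perp J$ if $I$ and $J$ are disjoint and no edge joins them;
equivalently, $V_I\perp V_J$. Two distinct sets $I,J\in\B$ are \emph{compatible}
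if $I\perp J$ or one contains the other. For compatible $I,J$ put
$$J^I=\begin{cases} w_IJw_I & \text{if } J\subset I,\\
J&\text{otherwise.}\end{cases}$$
Then $J^I\in\B$ and
\begin{equation}\label{eq:basic}
w_IV_I=V_I,\qquad w_IV_J=V_{J^I},\qquad w_Iw_{J^I}=w_Jw_{I^J}.
\end{equation}

Let $\C$ be the group with generators $\gamma_I$, $I\in\B$, and relations
\begin{enumerate}
\item $\gamma_I^2=1$,
\item $\gamma_I\gamma_J=\gamma_J\gamma_I$ if $I\perp J$,
\item $\gamma_J\gamma_I=\gamma_I\gamma_{J^I}$ if $J\subsetneq I$.
\end{enumerate}
This is the cactus group of $W$ with the generator for $I=S$ left out. The last
two relations together say that $\gamma_I\gamma_{J^I}=\gamma_J\gamma_{I^J}$ for
all compatible $I,J$. There is a surjection $\C\to W$, $g\mapsto\bar g$, which
sends $\gamma_I$ to $w_I$.

For $I\in\B$ let $\C_{<I}$ be the abstract group with generators $\gamma_J$,
$J\subsetneq I$, and with those of the above relations which involve only these
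generators. It maps to $\C$, and hence to $W$. Conjugation by $w_I$ induces an
automorphism of the Coxeter system $(W_I,I)$. Therefore
$\gamma_J\mapsto\gamma_{J^I}$ extends to an automorphism $g\mapsto g^*$ of
$\C_{<I}$ with $g^{**}=g$. In $\C$ we have $g\gamma_I=\gamma_Ig^*$.

Let $\Delta$ be the intersection of the closed fundamental chamber with the unit
sphere of $V$. It is a $d$-simplex, and we identify it with the quotient of the
sphere by $W$. Denote by $\Delta^s$ its facet fixed by $s\in S$. Blowing up the
sphere in place of $\mathbb P(V)$ gives a connected double cover $\widetilde M$
of $M_W$, with an action of $W$ and an equivariant blow-down map to the sphere.
Let $U$ be the universal cover of $\widetilde M$. Composing the covering map,
the blow-down, and the quotient by $W$, we get a map
$$\kappa\colon U\longrightarrow\Delta.$$
All the geometry that we need is contained in the next statement.

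\begin{prop}[\cite{DJS1}, {\cite[Sections 3 and 4]{DJS2}}]\label{prop:DJS}
The group of all lifts of elements of $W$ to $U$ is $\C$, with $g$ lifting
$\bar g$. The manifold $U$ has an invariant regular cell structure whose
$d$-cells, called \emph{tiles}, are permuted simply transitively by $\C$. Near
any point the tiles are arranged like the orthants of $\R^k$ times $\R^{d-k}$,
for some $k$. There is a tile $P$, with facets $F_I$, $I\in\B$, such that
\begin{enumerate}
\item the tile adjacent to $P$ along $F_I$ is $\gamma_IP$,
\item $\kappa(F_I)\subset\Delta^s$ for all $s\in I$,
\item $\kappa$ maps the interior of $P$ homeomorphically onto the interior of
$\Delta$.
\end{enumerate}
\end{prop}

Note that $\kappa$ is $\C$-invariant, and that the kernel of $\C\to W$ is the
deck group of $U\to\widetilde M$.

\subsection{Colored cycles}

A \emph{$\Gamma$-cycle} is a finite nonempty set $X$ with a function
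$\eps\colon X\to\{\pm1\}$ and involutions $t_s$, $s\in S$, acting on the right,
such that
\begin{enumerate}
\item $\eps(xt_s)=-\eps(x)$ for all $x$ and $s$,
\item $t_st_{s'}=t_{s'}t_s$ whenever $s,s'$ are not adjacent in $\Gamma$.
\end{enumerate}
Nothing is required of $t_s$ and $t_{s'}$ for adjacent $s,s'$. The
\emph{realization} $Z(X)$ is obtained from $X\times\Delta$ by identifying
$(x,y)$ with $(xt_s,y)$ for $y\in\Delta^s$. Fix an orientation of $\Delta$. The
cellular chain $\sum_x\eps(x)\,(x\times\Delta)$ is a cycle, and we denote its
class by $[X]\in H_d(Z(X);\Z)$. We say that $X$ \emph{carries} a class
$z\in H_d(Y;\Z)$ if some map $Z(X)\to Y$ sends $[X]$ to $z$.

\begin{ex}\label{ex:flags}
Let $\Gamma$ be the path with vertices $0,1,\dots,d$. Take a closed oriented
$d$-manifold with a regular cell structure, and let $X$ be the set of complete
flags of cells. Let $t_i$ change the cell of dimension $i$, and let $\eps$
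compare the orientation given by a flag with that of the manifold. Then $X$ is a
$\Gamma$-cycle carrying the fundamental class.
\end{ex}

For a general diagram we use a subdivision due to Gaifullin.

\begin{prop}[{\cite[Proposition 3.2]{Ga3}}]\label{prop:subdivision}
Let $\Gamma$ be a connected graph with $d+1$ vertices. Every finite
$d$-dimensional simplicial pseudo-manifold has a subdivision, by a simplicial
cell complex whose vertices are colored by the vertices of $\Gamma$, with the
following properties. The ends of each edge have different colors, and each
$(d-2)$-simplex whose two missing colors are not adjacent in $\Gamma$ lies in
exactly four $d$-simplices.
\end{prop}

\begin{cor}\label{cor:carry}
Every nonzero class $z\in H_d(Y;\Z)$ is carried by a $\Gamma$-cycle.
\end{cor}

\begin{proof}
The class $z$ is the image of the fundamental class of a finite oriented
simplicial pseudo-manifold. Subdivide it as in Proposition
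\ref{prop:subdivision} and let $X$ be the set of $d$-simplices. Let $xt_s$ be
the neighbor of $x$ across the facet missing the color $s$. The coloring
identifies each simplex with $\Delta$, and we let $\eps$ compare the two
orientations. If $s\ne s'$ are not adjacent, each orbit of
$\langle t_s,t_{s'}\rangle$ is an alternating cycle of length two or four. Hence
$t_s$ and $t_{s'}$ commute.
\end{proof}

\section{Walls}

\subsection{The wall group}

A \emph{wall} is a subspace of $V$ of the form $wV_I$ with $w\in W$ and
$I\in\B$. Two distinct walls are \emph{compatible} if they are orthogonal or one
contains the other. Thus $V_I$ and $V_J$ are compatible exactly when $I$ and $J$
are. Let $R$ be the right-angled Coxeter group with one generator $r_E$ for each
wall $E$, in which the generators of compatible walls commute. This group was
introduced by Mostovoy \cite{Mo} in type $A$; see Yu \cite{Yu} for other types.

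Put $\Omega=R\times W$. By \eqref{eq:basic}, the formula
\begin{equation}\label{eq:action}
(r,w)\,\gamma_I=(r\,r_{wV_I},\ ww_I)
\end{equation}
defines a right action of $\C$ on $\Omega$. Indeed, $\gamma_I^2$ acts trivially.
For compatible $I,J$, both $\gamma_I\gamma_{J^I}$ and $\gamma_J\gamma_{I^J}$
multiply $r$ by the commuting generators $r_{wV_I}$ and $r_{wV_J}$, and they
have the same effect on $w$.

For a wall $E$ let $R_E$ be the subgroup generated by the $r_{E'}$ with
$E'\subseteq E$. Sending all other generators to $1$ gives a retraction
$\rho_E\colon R\to R_E$. An \emph{$I$-frame} is a linear map
$\phi\colon V_I\to V$ which is the restriction of an element of $W$. Let
$$\Omega_I=\{(r,\phi)\ :\ \phi\text{ is an $I$-frame},\ r\in R_{\phi V_I}\},$$
and define a surjection
$$p_I\colon\Omega\to\Omega_I,\qquad p_I(r,w)=(\rho_{wV_I}(r),\ w|_{V_I}).$$
For $J\subseteq I$, formula \eqref{eq:action} with $\phi$ in place of $w$
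defines an action of $\gamma_J$ on $\Omega_I$, and $p_I$ commutes with
$\gamma_J$.

\begin{lem}\label{lem:local}
If $J\subseteq I$ then $p_J$ factors through $p_I$. If $J\perp I$ then
$p_I(\omega\gamma_J)=p_I(\omega)$ for all $\omega\in\Omega$.
\end{lem}

\begin{proof}
For $E'\subseteq E$ we have $\rho_{E'}=\rho_{E'}\rho_E$, which gives the first
statement. If $J\perp I$ then $w_J$ is the identity on $V_I$, and $\rho_{wV_I}$
kills $r_{wV_J}$.
\end{proof}

\subsection{Completion}

For a normal subgroup $N$ of finite index in $R$, let $\Omega_I/N$ be the finite
set of pairs $(rN,\phi)$ with $(r,\phi)\in\Omega_I$. It inherits the actions of
$\C_{<I}$ and of $\gamma_I$. The proof of the next lemma is an explicit case of
the canonical completion of Haglund and Wise \cite{HW}. For the virtual
specialness of cactus groups, which underlies it, see Genevois \cite{Ge}.

\begin{lem}\label{lem:completion}
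Let $K$ be a normal subgroup of finite index in $\C_{<I}$. There is a normal
subgroup $N$ of finite index in $R$ such that every element of $\C_{<I}$ which
fixes a point of $\Omega_I/N$ lies in $K$.
\end{lem}

\begin{proof}
Shrinking $K$, we may assume that it maps trivially to $W$. Put $Q=\C_{<I}/K$,
so that $\bar q\in W$ is defined for $q\in Q$. Fix $w\in W$. Say that a wall $E$
\emph{bounds} $q\in Q$ if $E=w\bar qV_J$ for some $J\in\B$ with $J\subsetneq I$.
Such a $J$ is unique. Define
$$q\cdot r_E=\begin{cases}q\gamma_J&\text{if } E=w\bar qV_J \text{ bounds } q,\\
q&\text{if $E$ does not bound $q$.}\end{cases}$$

We claim that this is an action of $R$ on $Q$. Each $r_E$ acts as an involution
because $w_JV_J=V_J$. Let $E,E'$ be compatible. If neither bounds $q$, both fix
$q$. So suppose that $E=w\bar qV_J$ bounds $q$.

If $E'=w\bar qV_L$ also bounds $q$, then $J$ and $L$ are compatible. By
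\eqref{eq:basic} we have $E'=w\bar qw_JV_{L^J}$ and $E=w\bar qw_LV_{J^L}$. Hence
$E'$ bounds $q\gamma_J$, the wall $E$ bounds $q\gamma_L$, and
$$(q\cdot r_E)\cdot r_{E'}=q\gamma_J\gamma_{L^J}=q\gamma_L\gamma_{J^L}
=(q\cdot r_{E'})\cdot r_E.$$
If $E'$ does not bound $q$, then it does not bound $q\gamma_J$ either, by the
preceding argument applied to $q\gamma_J$. In this case both orders give
$q\gamma_J$. This proves the claim.

Let $N$ be the intersection of the kernels of these actions over all $w\in W$.
Suppose that $g=\gamma_{J_1}\cdots\gamma_{J_k}\in\C_{<I}$ fixes $(rN,\phi)$, and
choose $w$ extending $\phi$. By \eqref{eq:action}, the element
$$u=r_{wV_{J_1}}\ r_{ww_{J_1}V_{J_2}}\cdots\,
r_{ww_{J_1}\cdots w_{J_{k-1}}V_{J_k}}$$
lies in $N$. On the other hand, in the action attached to $w$ we have
$1\cdot u=gK$. Therefore $g\in K$.
\end{proof}

\section{Periodic labelings of the cactus group}

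In this section $G$ is a finite group with subgroups $G_I$, $I\in\B$, and a
homomorphism $\eps\colon G\to\{\pm1\}$. We assume that
\begin{itemize}
\item $G_J\subseteq G_I$ if $J\subseteq I$,
\item $G_I$ and $G_J$ commute elementwise if $I\perp J$,
\item $\eps$ is nontrivial on each $G_I$.
\end{itemize}

\begin{thm}\label{thm:labeling}
For every homomorphism $\chi\colon\C\to\{\pm1\}$ there are a subgroup $H$ of
finite index in $\C$, contained in the kernels of $\chi$ and of $\C\to W$, and a
function $\sigma\colon\C\to G$ such that
$$\sigma(hg)=\sigma(g),\qquad \sigma(g\gamma_I)\in\sigma(g)\,G_I,\qquad
\eps(\sigma(g))=\chi(g)$$
for all $h\in H$, $g\in\C$, and $I\in\B$.
\end{thm}

We do not look for a homomorphism $\sigma$. The third relation in $\C$ makes
$\gamma_J$ conjugate to $\gamma_{J^I}$, whereas no such relation between $G_J$
and $G_{J^I}$ is assumed. Instead we let the increment
$\sigma(g)^{-1}\sigma(g\gamma_I)$ depend on a point of $\Omega_I$.

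\subsection{The increments}

\begin{prop}\label{prop:increments}
There are functions $\lambda_I\colon\Omega\to G_I$, $I\in\B$, such that
\begin{enumerate}
\item[(a)] $\lambda_I$ factors through $p_I$,
\item[(b)] $\lambda_I$ factors through $(R/N)\times W$ for some normal subgroup
$N$ of finite index in $R$,
\item[(c)] $\eps(\lambda_I(\omega))=\chi(\gamma_I)$,
\item[(d)] $\lambda_I(\omega)\,\lambda_I(\omega\gamma_I)=1$,
\item[(e)] $\lambda_J(\omega)\,\lambda_I(\omega\gamma_J)
=\lambda_I(\omega)\,\lambda_{J^I}(\omega\gamma_I)$ for $J\subsetneq I$.
\end{enumerate}
\end{prop}

Conditions (d) and (e) correspond to the first and third relations of $\C$. The
second relation needs no separate condition. If $I\perp J$, then (a), Lemma
\ref{lem:local}, and the commutation of $G_I$ with $G_J$ give
\begin{equation}\label{eq:far}
\lambda_I(\omega)\,\lambda_J(\omega\gamma_I)
=\lambda_I(\omega)\,\lambda_J(\omega)
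=\lambda_J(\omega)\,\lambda_I(\omega\gamma_J).
\end{equation}

\begin{proof}
We use induction on $|I|$. Suppose that the $\lambda_J$ with $J\subsetneq I$
have been constructed; for $|I|=1$ there are none and $\C_{<I}$ is trivial. By
(a) and Lemma \ref{lem:local} we may regard them as functions on $\Omega_I$. The
construction of $\lambda_I$ has four steps.

\smallskip
\emph{Step 1: two cocycles.} By (d), (e), and \eqref{eq:far} for the proper
subsets of $I$, the rule
$(\omega,a)\gamma_J=(\omega\gamma_J,\,a\lambda_J(\omega))$ defines an action of
$\C_{<I}$ on $\Omega_I\times G_I$. Write it as
$(\omega,a)g=(\omega g,\,a\,c(\omega,g))$. Then
$c(\omega,\gamma_J)=\lambda_J(\omega)$ and
\begin{equation}\label{eq:cocycle}
c(\omega,gh)=c(\omega,g)\,c(\omega g,h).
\end{equation}
Put $c^*(\omega,g)=c(\omega\gamma_I,g^*)$. Since
$\omega g\gamma_I=\omega\gamma_Ig^*$, the function $c^*$ also satisfies
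\eqref{eq:cocycle}. As $g$ and $g^*$ are conjugate in $\C$, condition (c) gives
\begin{equation}\label{eq:sign}
\eps(c(\omega,g))=\chi(g)=\eps(c^*(\omega,g)).
\end{equation}
Condition (e) will follow once we have
\begin{equation}\label{eq:intertwine}
\lambda_I(\omega g)=c(\omega,g)^{-1}\,\lambda_I(\omega)\,c^*(\omega,g)
\qquad\text{for all } g\in\C_{<I}.
\end{equation}

\smallskip
\emph{Step 2: a finite quotient.} By (b), we can choose a normal subgroup $N_0$
of finite index in $R$ such that all $\lambda_J$ with $J\subsetneq I$, and hence
$c$ and $c^*$, are defined on $\Omega_I/N_0$. The abelianization of $R$ is
finite, so we may also assume that $N_0\subseteq[R,R]$. Let $K$ be the kernel of
the action of $\C_{<I}$ on the finite set $(\Omega_I/N_0)\times G_I\times G_I$
given by
$$(\omega,a,b)\,g=(\omega g,\ a\,c(\omega,g),\ b\,c^*(\omega,g)).$$
Apply Lemma \ref{lem:completion} to $K$, and let $N_1$ be the intersection of
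the resulting subgroup with $N_0$. Put $\Theta=\Omega_I/N_1$. Then
\begin{equation}\label{eq:stabilizer}
c(\omega,g)=c^*(\omega,g)=1\qquad\text{whenever $\omega\in\Theta$ and
$\omega g=\omega$.}
\end{equation}

Split $\Theta$ into $\Theta^+$ and $\Theta^-$, putting $(rN_1,\phi)$ in
$\Theta^+$ if the generator $r_{\phi V_I}$ occurs an even number of times in a
word for $r$. This is well defined because $N_1\subseteq[R,R]$. The group
$\C_{<I}$ preserves the two parts, and $\gamma_I$ interchanges them.

\smallskip
\emph{Step 3: the definition on $\Theta^+$.} In each $\C_{<I}$-orbit of
$\Theta^+$ choose a point $\omega_0$. Choose $a\in G_I$ with
$\eps(a)=\chi(\gamma_I)$, and set
$$\lambda_I(\omega_0g)=c(\omega_0,g)^{-1}\,a\,c^*(\omega_0,g).$$
By \eqref{eq:cocycle} and \eqref{eq:stabilizer}, the right side depends only on
the point $\omega_0g$. On $\Theta^+$, equation \eqref{eq:intertwine} follows
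from \eqref{eq:cocycle}, and (c) follows from \eqref{eq:sign}.

\smallskip
\emph{Step 4: the definition on $\Theta^-$.} For $\omega\in\Theta^+$ and
$\omega'=\omega\gamma_I$ set $\lambda_I(\omega')=\lambda_I(\omega)^{-1}$. Now
(c) and (d) hold on all of $\Theta$. Since $\omega'g=\omega g^*\gamma_I$, we
have
\begin{align*}
\lambda_I(\omega'g)=\lambda_I(\omega g^*)^{-1}
&=c^*(\omega,g^*)^{-1}\,\lambda_I(\omega)^{-1}\,c(\omega,g^*)\\
&=c(\omega',g)^{-1}\,\lambda_I(\omega')\,c^*(\omega',g).
\end{align*}
Thus \eqref{eq:intertwine} holds on $\Theta^-$ as well.

\smallskip
Finally, pull $\lambda_I$ back along $\Omega\to\Omega_I\to\Theta$. This gives
(a), (c), (d), and (e). Condition (b) holds with
$N=\bigcap_E\rho_E^{-1}(N_1)$, the intersection being over the finitely many
walls.
\end{proof}

\begin{ex}
Let $I=\{s,s'\}$ be of type $A_2$, so that conjugation by $w_I$ exchanges $s$
and $s'$. Suppose that $\lambda_{\{s\}}$ and $\lambda_{\{s'\}}$ are constant,
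equal to involutions $t$ and $t'$. Then (e) reads
$$\lambda_I(\omega\gamma_{\{s\}})=t\,\lambda_I(\omega)\,t',\qquad
\lambda_I(\omega\gamma_{\{s'\}})=t'\,\lambda_I(\omega)\,t.$$
After $(\gamma_{\{s\}}\gamma_{\{s'\}})^3$ the $W$-coordinate of $\omega$ is
restored, but $\lambda_I(\omega)$ has become
$(t't)^3\lambda_I(\omega)(t't)^3$. The $R$-coordinate counts these turns, and
Step 2 chooses a period for the count.
\end{ex}

\subsection{Proof of the labeling theorem}

\begin{proof}[Proof of Theorem \ref{thm:labeling}]
Choose one subgroup $N$ for which (b) holds for all $I$. By (d), (e), and
\eqref{eq:far}, the rule
$$(\omega,a)\,\gamma_I=(\omega\gamma_I,\ a\,\lambda_I(\omega))$$
defines a right action of $\C$ on the finite set $(R/N)\times W\times G$. Let
$H$ be the stabilizer of the point $o=(1,1,1)$, and let $\sigma(g)$ be the
$G$-coordinate of $og$. The first two properties of $\sigma$ hold by
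construction, and the third follows from (c). If $h\in H$, the $W$-coordinate of
$oh$ shows that $\bar h=1$. Also $\chi(h)=\eps(\sigma(h))=1$.
\end{proof}

\section{Realization of cycles}

By Corollary \ref{cor:carry}, Theorem \ref{thm:urc} is a consequence of the
following more precise form of it.

\begin{theorem*}
Let $X$ be a $\Gamma$-cycle which carries $z\in H_d(Y;\Z)$. There are an integer
$m>0$, an oriented cover $N$ of $M_W$ with $2m|X|/|W|$ sheets, and a map
$N\to Y$ which sends $[N]$ to $mz$. Consequently
\begin{equation}\label{eq:bound}
\|M_W\|\ \ge\ \frac{|W|}{2}\cdot\frac{\|z\|}{|X|}.
\end{equation}
\end{theorem*}

\begin{proof}
Let $G$ be the group of permutations of $X$ generated by the $t_s$, and let
$G_I$ be generated by the $t_s$ with $s\in I$. Each $a\in G$ either preserves or
reverses the function $\eps$ on $X$, and we set $\eps(a)=\pm1$ accordingly. The
hypotheses of the previous section hold. Orient the simply connected manifold
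$U$ so that $\kappa$ preserves orientation on the interior of $P$. Let
$\chi(g)=\pm1$ record whether $g\in\C$ preserves the orientation of $U$.

Take $H$ and $\sigma$ from Theorem \ref{thm:labeling}, and let $m$ be the index
of $H$ in $\C$. Then $H\backslash U$ is an oriented cover of $\widetilde M$ with
$m$ tiles. It has $2m/|W|$ sheets over $M_W$.

Let $X_0\subseteq X$ be a $G$-orbit, and choose $x_0\in X_0$ with $\eps(x_0)=1$.
Define $f\colon U\to Z(X_0)$ by
$$f(u)=(x_0\,\sigma(g),\ \kappa(u))\qquad\text{for } u\in gP.$$
We check that $f(u)$ does not depend on the tile. By the local model in
Proposition \ref{prop:DJS}, any two tiles containing $u$ are joined by a
sequence of tiles in which consecutive ones share a facet containing $u$. So it
suffices to compare $gP$ with $g\gamma_IP$ for $u\in gF_I$. In this case
$\kappa(u)\in\Delta^s$ for every $s\in I$, while $x_0\sigma(g\gamma_I)$ is
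obtained from $x_0\sigma(g)$ by applying involutions $t_s$ with $s\in I$. Hence
the two values agree in $Z(X_0)$. The map $f$ is continuous on each tile, so it
is continuous. It is $H$-invariant, and we regard it as a map from
$H\backslash U$.

The map $f$ sends the $(d-1)$-skeleton into the $(d-1)$-skeleton. Since $\kappa$
is $\C$-invariant, $f$ maps the tile $gP$ onto the simplex $x\times\Delta$,
where $x=x_0\sigma(g)$, with degree
$$\chi(g)=\eps(\sigma(g))=\eps(x).$$
Thus $f_*[H\backslash U]$ is represented by the cellular cycle
$\sum_{x\in X_0}m_x\,\eps(x)\,(x\times\Delta)$, where $m_x$ is the number of
tiles sent to $x\times\Delta$. The cell $x\times\Delta^s$ is a facet of exactly
two simplices, those of $x$ and $xt_s$. So the cycle condition says that
$m_x=m_{xt_s}$. As $X_0$ is one orbit and $\sum m_x=m$, we obtain
$$f_*[H\backslash U]=\frac{m}{|X_0|}\,[X_0].$$

Let $N$ be the disjoint union of $|X|$ copies of $H\backslash U$. For each orbit
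$X_0$, map $|X_0|$ of the copies to $Z(X_0)$ as above. The resulting map
$N\to Z(X)$ sends $[N]$ to $m[X]$, and we compose it with the map to $Y$.
Finally,
$$\frac{2m|X|}{|W|}\,\|M_W\|=\|N\|\ge m\|z\|,$$
which is \eqref{eq:bound}.
\end{proof}

For every $d\ge2$ there is a class $z$ with $\|z\|>0$, for example the
fundamental class of a closed oriented hyperbolic $d$-manifold \cite{Gr}. This
proves Corollary \ref{cor:positive}.

\section{Growth of the simplicial volume}

In this section $\Gamma$ is a path. To use \eqref{eq:bound} we need
$\Gamma$-cycles with few elements which carry classes of large norm.

\subsection{Joins of barycentric subdivisions}

The barycentric subdivision cuts a simplex into $(d+1)!$ pieces. It is enough to
subdivide two complementary faces and take their join, which produces only
$a!\,b!$ pieces.

\begin{lem}\label{lem:join}
Let $a+b=d+1$ with $a,b\ge1$. If $z$ is represented by a singular cycle
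$\sum_{i=1}^k\eps_i\tau_i$ with $\eps_i=\pm1$ and $k\ge1$, then
$\binom{d+1}{a}z$ is carried by a $\Gamma$-cycle with $k\,(d+1)!$ elements.
\end{lem}

\begin{proof}
Take one ordered $d$-simplex for each $i$. Match their facets in pairs which
cancel in the boundary of the cycle, and glue each pair by the order-preserving
affine map. We get a complex $T$ with a class $[T]$ and a map $T\to Y$ sending
$[T]$ to $z$.

Number the vertices of the path $\Gamma$ by $1,\dots,d+1$. Let $X$ be the set of
pairs $(i,\pi)$, where $\pi=(\pi_1,\dots,\pi_{d+1})$ lists the vertices of the
$i$th simplex in some order. Put $\eps(i,\pi)=\eps_i\sgn(\pi)$. Define the
involutions as follows.
\begin{itemize}
\item For $j<a$, the involution $t_j$ swaps the entries in positions $j$ and
$j+1$.
\item For $j>a+1$, it swaps the entries in positions $j-1$ and $j$.
\item For $j\in\{a,a+1\}$, it crosses the facet opposite to $\pi_j$. The entries
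in the other positions are transported by the gluing, and the remaining vertex
of the new simplex is put in position $j$.
\end{itemize}
Each $t_j$ reverses $\eps$; in the third case this is because matched facets
cancel. If $|j-j'|\ge2$ then $t_j$ and $t_{j'}$ involve disjoint sets of
positions and at most one of them is a crossing, so they commute. Thus $X$ is a
$\Gamma$-cycle.

Map the simplex of $Z(X)$ indexed by $(i,\pi)$ affinely to the $i$th simplex of
$T$. Its vertex opposite to $\Delta^j$ goes to
$$\max(\pi_1,\dots,\pi_j)\ \text{ if } j\le a,\qquad
\max(\pi_j,\dots,\pi_{d+1})\ \text{ if } j>a.$$
Applying $t_j$ does not change the images of the other vertices, so these maps
fit together to a map $Z(X)\to T$. The simplex indexed by $(i,\pi)$ has
nondegenerate image exactly when
$$\pi_1<\dots<\pi_a\qquad\text{and}\qquad\pi_{a+1}>\dots>\pi_{d+1}.$$
In that case its $j$th vertex goes to $\pi_j$ for all $j$. If $\Delta$ is
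oriented by the numbering of its vertices, the degree is then $\sgn(\pi)$. For
each $i$ there are $\binom{d+1}{a}$ such lists. Hence $[X]$ maps to
$\binom{d+1}{a}[T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take an integral class of positive norm and let $\delta>0$. The norm can be
computed with rational cycles. Clearing denominators, we find a multiple $z$ of
the class which is represented as in Lemma \ref{lem:join} with
$k\le(1+\delta)\|z\|$. By \eqref{eq:bound},
$$\|M_W\|\ \ge\ \frac{|W|}{2}\cdot\frac{\binom{d+1}{a}\|z\|}{k\,(d+1)!}
\ \ge\ \frac{|W|}{2\,a!\,b!\,(1+\delta)}.$$
Let $\delta\to0$. For $\Mbar{n}$ we have $|W|=(n-1)!$ and $d+1=n-2$.
\end{proof}

\begin{ex}
In types $A_3$, $B_3$, and $H_3$, the surface $M_W$ is the projective plane
blown up in $4$, $7$, and $16$ points. Its Euler characteristic is $-3$, $-6$,
and $-15$, so its simplicial volume is $6$, $12$, and $30$. In each case this is
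$|W|/4$, and Theorem \ref{thm:explicit} is sharp.
\end{ex}

\subsection{Products of surfaces}

For large $d$ products give better targets. We need a lower bound for the
simplicial volume of a power of a surface. Calibration estimates of a similar
kind appear in the work of Merlin \cite{Me}; we include a direct proof of the
bound that we use.

\begin{lem}\label{lem:product}
Let $\Sigma$ be a closed oriented surface of genus two, let $k\ge1$, and put
$q=2k+1$. Then
$$\|\Sigma^k\|\ \ge\ \frac{(2k)!}{\sqrt q\,\bigl(q\lceil\log_2q\rceil\bigr)^k}.$$
\end{lem}

\begin{proof}
The group $\Lambda=\pi_1(\Sigma)$ acts on the circle at infinity of the
hyperbolic plane. Let $\ori(x,y,z)\in\{0,\pm1\}$ be the cyclic orientation of
three points of the circle. If the points are written as angles in $[0,2\pi)$,
then
$$\ori(x,y,z)=\sgn(y-x)+\sgn(z-y)-\sgn(z-x).$$
Evaluated on the orbit of a base point, $\ori$ is a homogeneous $2$-cocycle on
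$\Lambda$. Up to sign its class is twice the Euler class of the action, so its
value on $[\Sigma]$ is $\pm4$; see \cite{Fr}.

Consider a simplex of the homogeneous bar construction of $\Lambda^k$, with
barycentric coordinates $y_u$. The $i$th factor assigns an angle $\theta_u$ to
each vertex $u$. Put
$$\eta_i=2\sum_{\theta_u<\theta_v}dy_u\wedge dy_v.$$
This is the unique constant $2$-form whose integral over each face $(u,v,w)$ is
$\ori(\theta_u,\theta_v,\theta_w)$. By uniqueness these forms are invariant
under $\Lambda^k$ and compatible with restriction to faces. Integration of
simplicial forms is multiplicative on cohomology \cite[Chapter 2]{Du}. Therefore
the integral of $\eta_1\wedge\dots\wedge\eta_k$ over $2k$-simplices is a cocycle
$\beta$ whose value on $[\Sigma^k]$ is $\pm4^k$. It follows that
$\|\Sigma^k\|\ge1/\sup|\beta|$.

Fix a $2k$-simplex; it has $q$ vertices. For a set $A$ of vertices write
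$y_A=\sum_{u\in A}y_u$. Sort the distinct values among the angles $\theta_u$,
cut the list into two nearly equal halves, and repeat on each half. Each cut
separates a set $A$ of vertices from a set $B$ of vertices with larger angles,
and
$$\eta_i=2\sum_{\text{cuts}}dy_A\wedge dy_B.$$
There are at most $\lceil\log_2q\rceil$ rounds of cuts, and the sets $A\cup B$
within one round are disjoint. Hence
$$\sum_{\text{cuts}}2\sqrt{|A||B|}\ \le\ \sum_{\text{cuts}}(|A|+|B|)
\ \le\ q\lceil\log_2q\rceil.$$
The integral of $dy_{A_1}\wedge\dots\wedge dy_{A_{2k}}$ over the simplex is
$\pm D/(2k)!$, where $D$ is the determinant whose rows are the all-ones vector
and the indicator vectors of the $A_j$. Hadamard's inequality gives
$|D|\le\sqrt q\,\prod_j\sqrt{|A_j|}$. Expanding the product of the $\eta_i$, we
conclude that
$$|\beta|\ \le\ \frac{\sqrt q\,\bigl(q\lceil\log_2q\rceil\bigr)^k}{(2k)!},$$
as required.
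\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $d=n-3$. Fix a triangulation of $\Sigma$ with $F$ complete flags, and a
triangulated closed oriented hyperbolic $3$-manifold $L$ with $F'$ complete
flags. Put $Y=\Sigma^k$ if $d=2k$, and $Y=\Sigma^k\times L$ if $d=2k+3$. In both
cases $k\ge n/2-3$.

A complete flag in the product cell structure of $Y$ consists of a flag in each
factor together with a shuffle of their steps. So there are at most
$d!\,F^kF'$ flags. Also $\|\Sigma^k\times L\|\ge\|\Sigma^k\|\,\|L\|$ by
\cite{Gr}. Example \ref{ex:flags} and \eqref{eq:bound} now give
$$\|\Mbar{n}\|\ \ge\ \frac{(n-1)!}{2\,d!\,F^kF'}\,\|Y\|
\ \ge\ \frac{\min(1,\|L\|)}{F^kF'}\,\|\Sigma^k\|.$$
By Lemma \ref{lem:product} and the inequality $(2k)!\ge(2k/e)^{2k}$, there is
$c_1>0$ with $\|\Sigma^k\|\ge(c_1k/\log k)^k$ for all $k\ge2$. This proves the
lower bound for large $n$. By Corollary \ref{cor:positive}, the remaining values
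of $n$ are covered after decreasing $c$.

For the upper bound, each of the $(n-1)!/2$ associahedra has at most $4^n$
vertices, and each vertex of a simple $d$-polytope lies in $d!$ complete flags.
So the barycentric subdivision of $\Mbar{n}$ has at most $4^n(n!)^2$ simplices
of dimension $d$, and this number bounds the simplicial volume. For $n\ge6$ we
have $n!\le(n/2)^n$, which gives the bound $n^{2n}$. For $n=5$ the simplicial
volume is $6$.
\end{proof}

\end{document}
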